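# On resonant chains in the spatial planetary problem: existence of quasi-periodic librating orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Io, Europa and Ganymede, like the planets of several extrasolar systems, form a resonant chain: their consecutive periods are locked in ratios of the form $(p+1):p$. Arnold's theorem on planetary motions does not apply to such systems. To our knowledge, a substitute has been proved only for the planar $1:2:4$ chain. We treat any number of planets in space, and every chain of first-order resonances in which non-adjacent planets have no first-order resonance. For all mass ratios, such a chain carries linearly stable periodic orbits when the planets are light enough. For almost all small masses, it carries a set of positive measure of quasi-periodic motions on which all the resonant angles librate forever. The proof uses the separation of time scales inside the resonance and requires no computation of the torsion.

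## 1. Introduction

The periods of Io, Europa and Ganymede are nearly in the ratios $1:2:4$, and the combination $\lambda_1-3\lambda_2+2\lambda_3$ of their mean longitudes oscillates around $180^\circ$. This is the oldest known *resonant chain*. The same ratios occur around GJ 876 (Rivera et al., 2010). The three planets of Kepler-60 are linked by the ratios $5:4$ and $4:3$ (Goździewski et al., 2016), and five planets of K2-138 lie near consecutive $3:2$ resonances (Christiansen et al., 2018).

The theorem of Arnold (1963), completed by Féjoz (2004) after Herman and by Chierchia and Pinzari (2011), gives a set of positive measure of quasi-periodic motions for any number of light planets. Its tori are deformations of non-resonant Keplerian tori, so it leaves the following question open: *does a chain with many planets carry a set of positive measure of motions that remain locked for all time?*

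The rigorous results known to us concern short chains. De Sitter (1909) found linearly stable periodic solutions of the planar $1:2:4$ problem. Broer and Zhao (2017) proved that, for almost all small masses, this planar problem has a set of positive measure of librating quasi-periodic motions, also when a fourth, non-resonant satellite is added. Their theorem is the closest to ours; see also Broer and Hanßmann (2016). Danesi et al. (2023) gave a computer-assisted construction of librational tori in an averaged model of two resonant planets. For longer chains, the equilibria of averaged models are widely used in astronomy (Delisle, 2017; Farhat and Chiang, 2026; Ormel et al., 2026), but we know of no theorem on perpetual stability.

We answer the question for every number of planets, in the spatial problem, for the class of chains that we call simple. This class contains the three patterns of resonances listed above and their repetitions $2:1,2:1,\dots$ and $3:2,3:2,\dots$ of any length.

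Our strategy comes from the work of Niederman, Pousse and Robutel (2020) on horseshoe orbits. They replace Arnold's secular approximation by a resonant one, whose frequencies are fast, semi-fast and secular. They then move to a singular limit in which these frequencies can be estimated and have different orders of magnitude. This gives a weak non-degeneracy condition without computing the torsion. Their singular limit is the approach to a separatrix. Ours is a succession of three limits: small total mass, small eccentricities, and very unequal planets.

Several other ideas are borrowed. The periodic orbits are continued by Poincaré's method. The use of analyticity to transport non-degeneracy away from a limit is due to Herman (Féjoz, 2004), and the masses serve as parameters in Broer and Zhao (2017). Herman's limit sends the planets far from each other, which a chain forbids. The main new point is therefore to prove the independence of all the frequencies, including the vertical ones, *at fixed semi-major axes*.

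Section 2 describes the orbits we seek and ends with the main theorem. Section 3 fixes notations. Section 4 constructs the periodic orbits and studies their frequencies. KAM theory is applied in Section 5, and Section 6 discusses the limits of the result. The statements of Section 4 are proved in Appendix A.

## 2. Resonant chains and librating tori in the planetary problem

### 2.1. Canonical heliocentric coordinates

A star of mass $1$ attracts $n\ge2$ planets of masses $\mu m_1,\dots,\mu m_n$ in $\mathbb R^3$, where
$$m\in\Sigma=\{m\in(0,\infty)^n:\ m_1+\dots+m_n=1\}.$$
The gravitational constant is $1$. Let $\mathbf r_j$ be the heliocentric positions and $\mu\tilde{\mathbf r}_j$ the barycentric momenta. The motion is governed by $H=H_K+\mu H_P$, with
$$H_K=\sum_j\Big(\frac{|\tilde{\mathbf r}_j|^2}{2m_j}-\frac{m_j}{|\mathbf r_j|}\Big),\qquad H_P=\frac12\Big|\sum_j\tilde{\mathbf r}_j\Big|^2-\sum_{i<j}\frac{m_im_j}{|\mathbf r_i-\mathbf r_j|}.$$

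### 2.2. Poincaré variables

The ellipses of $H_K$ have semi-major axes $a_j$, eccentricities $e_j$ and inclinations $\iota_j$. Their mean longitudes, longitudes of pericentre and longitudes of node are $\lambda_j,\varpi_j,\Omega_j$. Put $\Lambda_j=m_j\sqrt{a_j}$, $G_j=\Lambda_j\sqrt{1-e_j^2}$ and
$$x_j=(-1)^j\sqrt{\Lambda_j-G_j}\,e^{i\varpi_j},\qquad y_j=\sqrt{G_j(1-\cos\iota_j)}\,e^{i\Omega_j}.$$
The sign $(-1)^j$ is for later convenience. The variables $(\Lambda,\lambda,x,y)$ are analytic near $x=y=0$ and canonical, with $\dot x=-i\partial_{\bar x}H$ and $\dot y=-i\partial_{\bar y}H$. We have $H_K=-\sum_j m_j^3/(2\Lambda_j^2)$. The vertical component of the angular momentum is
$$C=\sum_j\Lambda_j-N,\qquad N=|x|^2+|y|^2 .$$

### 2.3. The chain of resonances

A *first-order chain* is a list of positive integers $p_1,\dots,p_{n-1}$. Choose positive integers $q_1>\dots>q_n$ with $(p_j+1)q_{j+1}=p_jq_j$. The mean motions equal $q_j$ when $a_j=q_j^{-2/3}$, and we denote the corresponding actions by $\Lambda^0$.

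The *order* of the pair $i<j$ is $(q_i-q_j)/\gcd(q_i,q_j)$. Adjacent pairs have order one. The chain is *simple* if no other pair has order one. For instance, a chain is simple if all the $p_j$ are equal, or if all of them belong to $\{1,2\}$.

Let $\sigma_j=(p_j+1)\lambda_{j+1}-p_j\lambda_j$. A solution is *$\delta$-librating* if, for all $t\in\mathbb R$ and all $j$, we have $0<e_j<\delta$, $\iota_j<\delta$ and
$$\Big|\frac{a_j}{a_{j+1}}-\Big(\frac{p_j}{p_j+1}\Big)^{2/3}\Big|<\delta,\qquad|\sigma_j-\varpi_j|<\delta,\qquad|\sigma_j-\varpi_{j+1}-\pi|<\delta,$$
the angles being taken modulo $2\pi$. In particular, each Laplace angle $\sigma_{j+1}-\sigma_j$ stays within $2\delta$ of $\pi$.

### 2.4. Invariant tori for the full Hamiltonian

Given $\varepsilon>0$, the *reduced level* is the set
$$H=H_K(\Lambda^0),\qquad C=\sum_j\Lambda_j^0-\varepsilon^2,$$
modulo rotations about the vertical axis. Its dimension is $6n-3$.

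**Theorem 2.1.** *Fix a simple chain with $n\geq 2$ planets and $0<\delta<1$. There are continuous positive functions $\varepsilon_0(m)$ and $\mu_0(m,\varepsilon)$ such that, on the set*
$$\mathcal P=\{\xi=(m,\varepsilon,\mu):\ m\in\Sigma,\ 0<\varepsilon<\varepsilon_0(m),\ 0<\mu<\mu_0(m,\varepsilon)\},$$
*the following holds.*

1. *For every $\xi\in\mathcal P$, the reduced level contains a planar, $\delta/2$-librating periodic orbit $\Gamma_\xi$. It is linearly stable in the spatial problem.*
2. *For almost every $\xi\in\mathcal P$, the orbit $\Gamma_\xi$ is accumulated by analytic invariant tori of dimension $3n-1$, carrying $\delta$-librating quasi-periodic motions. Their relative measure tends to one along a sequence of tubular neighbourhoods shrinking to $\Gamma_\xi$.*
3. *For every compact $\Sigma_0\subset\Sigma$ there is $\mu_*>0$ with the following property. For almost every $(m,\mu)\in\Sigma_0\times(0,\mu_*)$, the initial conditions of $\delta$-librating quasi-periodic solutions contain a set of positive Lebesgue measure in $\mathbb R^{6n}$.*

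## 3. Notations

The canonical basis of $\mathbb R^n$ is $(\mathbf e_j)$, a dot denotes the bilinear scalar product, and $|\cdot|$ is the Hermitian norm. We write $u\asymp v$ when $u/v$ stays between two positive constants.

**Laplace coefficients.** They are defined by
$$(1-2\varrho\cos t+\varrho^2)^{-s}=\tfrac12\sum_{k\in\mathbb Z}b_s^{(k)}(\varrho)e^{ikt}.$$
They are nonzero power series in $\varrho$ with non-negative coefficients. We use the classical facts $b_{1/2}^{(1)}=\varrho+\frac38\varrho^3+\cdots$ and $b^{(1)}_{3/2}>b^{(2)}_{3/2}$ on $(0,1)$.

**Frequencies.** A definite quadratic Hamiltonian is symplectically equivalent to $\pm\sum_k\omega_k|z_k|^2$, with *frequencies* $\omega_k>0$. Up to a fixed normalization, the numbers $1/\omega_k$ are the positive eigenvalues of $i$ times the symplectic form, relative to the Hamiltonian. The min-max principle therefore gives the following rule.

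> **(R)** If the ratio of two definite quadratic Hamiltonians is $1+O(\eta)$, then so are the ratios of their ordered frequencies.

**Free lists.** Let $\mathcal C\subset\mathbb R$ be finite. A list of real numbers $(z_1,\dots,z_r)$ is *$\mathcal C$-free* if $\sum_k c_kz_k\ne0$ for every nonzero $c\in\mathcal C^r$.

## 4. Reduction of the Hamiltonian

### 4.1. Resonant variables

Set $k_j=(p_j+1)\mathbf e_{j+1}-p_j\mathbf e_j$ for $1\le j<n$, and $k_0=(\mathbf e_1-\mathbf e_2)/(q_1-q_2)$. Then $k_j\cdot q=0$ for $j\geq1$, and $k_0\cdot q=1$. Define canonical variables $(\Theta,\theta,I,\varphi)$ by
$$\theta=k_0\cdot\lambda,\qquad\varphi_j=\sigma_j+j\pi,\qquad\Lambda=\Lambda^0+\Theta k_0+\sum_{j\ge1}I_jk_j .$$
At fixed $\varphi$, the vector $\lambda$ equals $q\theta$ plus a constant. Hence $H$ is $2\pi$-periodic in $\theta$. We take $\theta$ modulo $2\pi$ and treat $\varphi$ as a local real variable. This amounts to working on a finite cover, which affects none of our conclusions.

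A rotation by $\rho$ fixes $\theta$, adds $\rho$ to each $\varphi_j$, and multiplies $x$ and $y$ by $e^{i\rho}$. Where $x_n\neq0$, we reduce this symmetry by taking the section $x_n>0$. The prescribed value of $C$ gives $N=\varepsilon^2+\sum_j I_j$, which determines $x_n$. The remaining canonical variables are $(\Theta,\theta,I,\varphi)$ and $w=(x_1,\dots,x_{n-1},y)$.

At $\Lambda^0$ we have $\partial_\Theta H_K=1$ and $\partial_IH_K=0$. We can thus solve the energy equation as $\Theta=-K$ and use $\theta$ as time. The flow on the reduced level becomes that of an analytic Hamiltonian, $2\pi$-periodic in $\theta$, with $d=3n-2$ degrees of freedom:
$$K=K_0(I)+\mu K_1(\theta,I,\varphi,w)+O(\mu^2).$$
Here $K_1|_{I=0}=H_P|_{\Lambda=\Lambda^0}$, $dK_0(0)=0$ and $d^2K_0(0)=-\mathcal G$, where
$$\mathcal G_{ij}=3\sum_l\frac{k_{i,l}\,k_{j,l}}{m_la_l^2}\qquad(1\le i,j<n)$$
is positive definite. From now on, $a_j$ and $\Lambda_j$ denote the exact resonant values.

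### 4.2. The averaged perturbation

Let $F(\varphi,x,y)$ be the average of $H_P$ over $\theta$ at $\Lambda=\Lambda^0$.

**Lemma 4.1 (Averaged perturbation).** *For a simple chain, the Taylor expansion of $F$ in $(x,y)$ is $F_0+F_1+F_2+O_3$. The term $F_0$ is constant, and*
$$F_1=\sum_{j=1}^{n-1}\operatorname{Re}\big(e^{-i\varphi_j}\,\ell_j\cdot x\big),\qquad \ell_j=m_jm_{j+1}\Big(\frac{A_j}{\sqrt{m_j}}\mathbf e_j+\frac{B_j}{\sqrt{m_{j+1}}}\mathbf e_{j+1}\Big),$$
*where $A_j,B_j>0$ do not depend on $m$. Moreover*
$$F_2=F_{\rm e}(x)+F_{\rm i}(y)+\operatorname{Re}R(\varphi;x,y),$$
*where $R$ is a holomorphic quadratic form in $(x,y)$. With $z_j=(-1)^j\sqrt{2/\Lambda_j}\,x_j$,*
$$F_{\rm e}=-\sum_{i<j}\frac{m_im_ja_i}{8a_j^2}\Big[b^{(1)}_{3/2}\big(|z_i|^2+|z_j|^2\big)-2b^{(2)}_{3/2}\operatorname{Re}(z_i\bar z_j)\Big],$$
$$F_{\rm i}=\sum_{i<j}W_{ij}\Lambda_i\Lambda_j\Big|\frac{y_i}{\sqrt{\Lambda_i}}-\frac{y_j}{\sqrt{\Lambda_j}}\Big|^2,\qquad W_{ij}=W_{ji}=\tfrac14a_i^{1/2}a_j^{-5/2}\,b^{(1)}_{3/2}\quad(i<j).$$
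*The Laplace coefficients are evaluated at $a_i/a_j$.*

For two planets, the role of the combination $\ell_j\cdot x$ was recognized by Sessin and Ferraz-Mello (1984).

### 4.3. The semi-fast and secular frequencies

The following objects depend only on $m$:
$$v=\sum_j\ell_j,\qquad\kappa_j=\frac{\ell_j\cdot v}{|v|}>0,\qquad T=\sum_j\frac{\ell_j\ell_j^{\mathsf T}}{\ell_j\cdot v}.$$
The common kernel of the $\ell_j$ is spanned by a real vector $x^\circ$ with $x^\circ_j=u_j\sqrt{m_j}$, where the $u_j\neq0$ do not depend on $m$. We have $Tv=v$ and $Tx^\circ=0$. We shall see that the other eigenvalues $t_2,\dots,t_{n-1}$ of $T$ lie in $(0,1)$. We introduce four families of limiting frequencies:

- $\bar\alpha_1,\dots,\bar\alpha_{n-1}>0$, whose squares are the eigenvalues of $\mathcal G\operatorname{diag}(\kappa_j)$;
- $\beta_k=\sqrt{1-t_k}$, for $2\le k\le n-1$;
- $g=F_{\rm e}(x^\circ)/|x^\circ|^2$;
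- $s_1=0,s_2,\dots,s_n$, the eigenvalues of the Hermitian form $F_{\rm i}$.

Now restrict $F$ to $\{N=\varepsilon^2,\ x_n>0\}$ and regard it as a function of $(\varphi,w)$. At a non-degenerate maximum, let $\alpha_1^2,\dots,\alpha_{n-1}^2$ be the eigenvalues of $-\mathcal G\,\partial^2_\varphi F$, with $\alpha_k>0$. Let $Q(\delta w)$ be the second-order Taylor term of $F$, maximized over $\delta\varphi$. It is negative definite, and we call its frequencies $\nu_1,\dots,\nu_{2n-1}$.

**Theorem 4.2 (Resonant equilibrium).** *For $\varepsilon$ small, locally uniformly in $m\in\Sigma$, the function $F(\varphi,w)$ has a non-degenerate local maximum at a point*
$$\varphi^*=O(\varepsilon),\qquad x^*=\varepsilon v/|v|+O(\varepsilon^2),\qquad y^*=0,$$
*which is analytic in $(m,\varepsilon)$. There is a number $\Delta(m,\varepsilon)$ such that, as $\varepsilon\to0$ and with a suitable numbering:*

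1. *$\alpha_k/\sqrt\varepsilon\to\bar\alpha_k$ and $\varepsilon\Delta\to|v|/2$;*
2. *for $n-2$ of the secular frequencies, the ratios $\nu_k/\Delta$ tend to $\beta_2,\dots,\beta_{n-1}$;*
3. *for the other $n+1$, the differences $\Delta-\nu_k$ tend to $g,s_1,\dots,s_n$.*

### 4.4. The periodic orbit

**Theorem 4.3 (Floquet frequencies).** *For suitable $\varepsilon_0$ and $\mu_0$, the Hamiltonian $K$ has, for each $\xi\in\mathcal P$, a planar $2\pi$-periodic orbit $\Gamma_\xi$. It is analytic in $\xi$ and tends to the point $(0,\varphi^*,w^*)$ as $\mu\to0$. Its monodromy is $\exp(2\pi\mathcal A_\xi)$, where $\mathcal A_\xi$ is analytic in $\xi$ and is generated by a negative definite quadratic Hamiltonian. For fixed $(m,\varepsilon)$, the frequencies $\omega_1,\dots,\omega_d$ of this Hamiltonian are*
$$\sqrt\mu\,\alpha_k\big(1+O(\sqrt\mu)\big)\quad(1\le k\le n-1),\qquad\mu\,\nu_k\big(1+O(\sqrt\mu)\big)\quad(1\le k\le 2n-1).$$

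Definiteness makes the monodromy diagonalizable, with spectrum on the unit circle. Furthermore, modulo $2\pi$,
$$\sigma_j-\varpi_j=\varphi_j-\arg x_j,\qquad\sigma_j-\varpi_{j+1}-\pi=\varphi_j-\arg x_{j+1}.$$
All the entries of $v$ are positive. After decreasing $\varepsilon_0$ and then $\mu_0$, the orbit is therefore $\delta/2$-librating. This proves part 1 of Theorem 2.1.

### 4.5. Independence of the frequencies

The chain thus has four time scales: $1$, $\sqrt{\mu\varepsilon}$, $\mu/\varepsilon$ and, for the differences within the last group of frequencies, $\mu$. A linear relation among the frequencies must hold on each scale separately. The next statement rules this out.

**Proposition 4.4 (Limiting frequencies).** *For every finite $\mathcal C\subset\mathbb R$, there is $m\in\Sigma$ for which the three lists*
$$(\bar\alpha_1,\dots,\bar\alpha_{n-1}),\qquad(1,\beta_2,\dots,\beta_{n-1}),\qquad(g,s_2,\dots,s_n)$$
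*are $\mathcal C$-free.*

**Theorem 4.5 (Non-degeneracy).** *Let $(c_0,c_1,\dots,c_d)$ be a nonzero real vector. The set of $\xi\in\mathcal P$ at which $c_0+\sum_k c_k\omega_k(\xi)=0$, for some numbering of the frequencies, is closed and has measure zero.*

## 5. Application of Rüssmann's version of KAM theory

We use the following theorem (Rüssmann, 2001; Sevryuk, 1995).

**Theorem 5.1.** *Let $\mathcal D\subset\mathbb R^D$ be a closed box. Let $h$ be real-analytic near $\mathcal D$, and assume that its $D$ partial derivatives are linearly independent functions over $\mathbb R$. Fix $\eta>0$ and a complex neighbourhood of $\mathcal D\times\mathbb T^D$. If a real-analytic function $P$ is small enough on that neighbourhood, then $h+P$ has a closed union of invariant Lagrangian tori which covers $\mathcal D\times\mathbb T^D$ up to a set of measure $\eta$. Each torus is an analytic graph over $\mathbb T^D$. Its flow is analytically conjugate to a linear flow with Diophantine frequencies.*

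**Proof of Theorem 2.1, part 2.** By Theorem 4.5, the $\omega_k$ are pairwise distinct outside a closed null subset of $\mathcal P$. It suffices to work on a small closed box $B\subset\mathcal P$ avoiding this subset. On $B$ the $\omega_k$ are analytic, and Theorem 4.5 shows that $1,\omega_1,\dots,\omega_d$ are linearly independent.

Let $\Phi_\xi(\theta)$ be the fundamental matrix along $\Gamma_\xi$. The matrix $\Phi_\xi(\theta)e^{-\theta\mathcal A_\xi}$ is symplectic, periodic and analytic. We translate $\Gamma_\xi$ to the origin, apply this matrix, and diagonalize $\mathcal A_\xi$. This gives canonical coordinates $z\in\mathbb C^d$, analytic in $(\theta,\xi)$, in which
$$K=-\sum_k\omega_k(\xi)|z_k|^2+O(|z|^3).$$
Put $z_k=r\sqrt{J_k}\,e^{-i\chi_k}$ and divide by $r^2$. The Hamiltonian becomes $-\omega(\xi)\cdot J+rP$. On any box $J\in[\zeta,1]^d$ with $\zeta>0$, the function $P$ is bounded on a fixed complex neighbourhood as $r\to0$.

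We now use the standard device of turning parameters into actions. Let $Y$ be conjugate to $\theta$, and let $\psi\in\mathbb T^{n+1}$ be conjugate to $\xi$. Consider
$$\mathcal H=h_0(\xi)+Y-\omega(\xi)\cdot J+rP,\qquad h_0(\xi)=\sum_{i=1}^{n+1}e^{R_i\xi_i}.$$
The function $h_0$ does not affect the motion of $(\theta,J,\chi)$. Choose the $R_i\neq0$ one after another so that the functions $1$, $\omega_k$, $\partial_{\xi_i}h_0$ are linearly independent. This is possible because the exponentials of one variable span a space of infinite dimension.

The integrable part of $\mathcal H$ then satisfies the hypothesis of Theorem 5.1. Indeed, a relation between its partial derivatives is affine in $J$, so it extends to $J=0$, where it must be trivial.

Each torus given by Theorem 5.1 is minimal, so the first integral $\xi$ is constant on it. The form $\xi\cdot d\psi+Y\,d\theta+J\cdot d\chi$ is closed on the torus, so $Y$ and $J$ do not depend on $\psi$. The torus therefore projects onto an invariant graph $J=J(\theta,\chi)$ of $K$. The translations in $\psi$ commute with the flow, so they act as translations in the linearizing coordinates. Passing to the quotient, the flow on the graph is conjugate to a linear one. Its frequencies are part of a Diophantine vector, hence Diophantine.

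For each integer $l\geq1$, choose $r_l<2^{-l}$ such that these graphs cover $B\times[2^{-l},1]^d\times\mathbb T^{d+1}$ up to measure $4^{-l}$. The set of $\xi$ whose fibre has an uncovered part of measure larger than $2^{-l}$ has measure at most $2^{-l}$. By the Borel–Cantelli lemma, almost every $\xi$ lies in only finitely many of these sets. For such $\xi$, the tori fill a proportion $1-O(2^{-l})$ of the tube $\{|z_k|\le r_l\text{ for all }k\}$. For large $l$ they are $\delta$-librating, by part 1.

Finally, the physical time and the rotation angle are recovered by integrating analytic functions along a Diophantine linear flow. Each is a linear function plus a quasi-periodic one, and $\dot\theta>0$. The motions are therefore quasi-periodic in the inertial frame and in physical time. ∎

**Proof of Theorem 2.1, part 3.** Choose a compact interval of positive values of $\varepsilon$ below $\min_{\Sigma_0}\varepsilon_0$. Let $\mu_*$ be the minimum of $\mu_0$ over $\Sigma_0$ and this interval. By Fubini's theorem, for almost every $(m,\mu)$, part 2 holds for almost every $\varepsilon$ in the interval.

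The tori were obtained as countable unions of closed sets, jointly in the parameters and the phase variables. We may thus integrate over $C$ and over the rotation angle. This gives a set of positive measure in the energy surface. The scaling $(\mathbf r,\tilde{\mathbf r},t)\mapsto(s\mathbf r,s^{-1/2}\tilde{\mathbf r},s^{3/2}t)$ maps solutions to solutions, preserves $\delta$-libration, and divides the energy by $s$. Letting $s$ vary gives positive measure in $\mathbb R^{6n}$. ∎

## 6. Extensions, comments and prospects

Theorem 2.1 also holds in the planar problem, with tori of dimension $2n-1$. By reflection symmetry, the planar frequencies are among the $\omega_k$, and Section 5 applies unchanged.

The result has three limitations. First, it does not cover resonances of higher order between neighbours, nor chains that are not simple, such as the $3:4:6:8$ chain of Kepler-223. In the latter case $F_1$ has more terms than there are angles. Its maximum is then no longer explicit, and we have not proved that it is non-degenerate.

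Second, parts 2 and 3 exclude a null set of masses that we cannot describe. Removing it would presumably require information on the torsion.

Third, $\mu$ is small compared with a function of $\varepsilon$ that we have not estimated. No claim is made about a particular observed system.

The proof of Theorem 4.5 uses the asymptotic regime only to find one point where an analytic function does not vanish. Its conclusion, and with it the existence of nearby tori, therefore extends to any connected analytic continuation of our family along which $\mathcal A_\xi$ remains definite. It would be interesting to know whether such a continuation reaches the observed masses and eccentricities.

## Appendix A. Proofs

### A.1. Lemma 4.1: Averaged perturbation

The average of $|\tilde{\mathbf r}_j|^2$ depends only on $m_j$ and $\Lambda_j$, so it contributes only to $F_0$. Every other term of $H_P$ involves one pair $i<j$.

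Consider a monomial in $(x,y,\bar x,\bar y)$ multiplied by $e^{ik\cdot\lambda}$ in the expansion of such a term. It survives the averaging only if $k\cdot q=0$. Then $k_i+k_j$ is an integer multiple of the order of the pair, and it vanishes only if $k=0$. By rotation invariance, $k_i+k_j$ equals the antiholomorphic degree of the monomial minus its holomorphic degree. By reflection symmetry, the degree in $(y,\bar y)$ is even.

It follows that the terms of degree zero, and those of bidegree $(1,1)$, have $k=0$. They are the constant and the classical Laplace–Lagrange forms $F_{\rm e}$ and $F_{\rm i}$ (Murray and Dermott, 1999, Chapter 7). The remaining quadratic terms make up $\operatorname{Re}R$. The terms of degree one come from pairs of order one, which are the adjacent pairs.

Write $p=p_j$ and $\varrho=a_j/a_{j+1}$. The linear term of the pair $(j,j+1)$ is (ibid., Appendix B)
$$\frac{m_jm_{j+1}}{a_{j+1}}\Big[f^-e_j\cos(\sigma_j-\varpi_j)-f^+e_{j+1}\cos(\sigma_j-\varpi_{j+1})\Big],$$
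where
$$f^-=\Big(p+1+\frac\varrho2\frac{d}{d\varrho}\Big)b_{1/2}^{(p+1)},\qquad f^+=\Big(p+\frac12+\frac\varrho2\frac d{d\varrho}\Big)b_{1/2}^{(p)}-\mathbf 1_{p=1}\,\varrho^{-1/2}.$$
The last term comes from $\tilde{\mathbf r}_j\cdot\tilde{\mathbf r}_{j+1}$.

Clearly $f^->0$, and $f^+>0$ when $p\ge2$. When $p=1$, we have $\varrho^{3/2}=1/2$, so $\varrho^{-1/2}=2\varrho$. This cancels exactly the contribution of the linear term of $b_{1/2}^{(1)}$, and the other terms are positive. Hence $f^+>0$ in all cases.

Since $e_je^{i\varpi_j}=z_j+O_3$, the signs in the definitions of $x_j$ and $\varphi_j$ give the stated form of $F_1$, with
$$A_j=\sqrt2\,f^-a_{j+1}^{-1}a_j^{-1/4},\qquad B_j=\sqrt2\,f^+a_{j+1}^{-5/4}.\qquad∎$$

### A.2. Theorem 4.2: Resonant equilibrium

**The matrix $T$.** The entries of $\ell_j$ are non-negative and those of $v$ are positive. For real $\eta$, the Cauchy–Schwarz inequality gives
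$$(\ell_j\cdot\eta)^2\le(\ell_j\cdot v)\sum_i\ell_{j,i}\,\frac{\eta_i^2}{v_i}.$$
Dividing by $\ell_j\cdot v$ and summing yields $\eta\cdot T\eta\le|\eta|^2$. Equality requires $\eta_j/v_j=\eta_{j+1}/v_{j+1}$ for all $j$, that is, $\eta\in\mathbb Rv$. Since $T$ is non-negative of rank $n-1$, we obtain $t_k\in(0,1)$.

**The maximum.** Write $(x,y)=\varepsilon(X,Y)$, with $(X,Y)$ on the unit sphere. Then
$$(F-F_0)/\varepsilon=F_1+\varepsilon F_2+O(\varepsilon^2)$$
is analytic up to $\vareps\!=0$. The point $\varphi=0$, $X=v/|v|$, $Y=0$ is critical for $F_1$ on the sphere, and $\partial_\varphi^2F_1=-\operatorname{diag}(\kappa_j)$ there.

We can therefore maximize locally over $\varphi$. The result is a rotation-invariant function
$$S=F_0+\varepsilon S_1(X)+\varepsilon^2S_2(X,Y)+O(\varepsilon^3),$$
where
$$S_1=\sum_j|\ell_j\cdot X|,\qquad S_2=F_2(\varphi(X);X,Y),\qquad\varphi_j(X)=\arg(\ell_j\cdot X).$$

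At a critical point $(x^*,0)$ of $S$ on $\{N=\varepsilon^2\}$, let $\Delta$ be the Lagrange multiplier, so that $dS=\Delta\,dN$. The form $Q$ is the second-order term of $S-\Delta N$ on the tangent space of the sphere. On that space, the direction $ix^*$ lies in the kernel of both $Q$ and the symplectic form. We may thus compute $Q$ on the Hermitian orthogonal complement of $x^*$ in $\mathbb C^{2n}$.

At $\varepsilon=0$, the multiplier of $S_1$ is $\Delta_0=|v|/2$. For an increment $\delta x=\eta'+i\eta$, the second-order term of $S_1$ is
$$\sum_j\frac{(\ell_j\cdot\eta)^2}{2\kappa_j}=\Delta_0\,\eta\cdot T\eta.$$
The limit of $\varepsilon Q$ is therefore
$$Q_0=-\Delta_0\big(|\eta'|^2+|\eta|^2-\eta\cdot T\eta+|\delta y|^2\big),\qquad \eta,\eta'\perp v .$$
This form is negative definite. The implicit function theorem now gives the non-degenerate maximum and its analyticity. Uniqueness and the symmetry $y\mapsto-y$ give $y^*=0$. Since $\partial_\varphi^2F=-\varepsilon\operatorname{diag}(\kappa_j)+O(\varepsilon^2)$, statement 1 follows.

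The frequencies of $Q_0$ are the $\Delta_0\beta_k$, together with $\Delta_0$. The latter has multiplicity $n+1$ and corresponds to the subspace $E=\mathbb Cx^\circ\oplus\mathbb C^n_y$. This proves statement 2.

**The splitting of the multiple frequency.** The functions $S_1$ and $\varphi(X)$ depend only on the numbers $\ell_j\cdot X$, so they are invariant under translations by $E$. Hence $E$ lies in the kernel of $d^2S_1$ at every base point. The second-order term of $S_2$ along $E$ is $F_2(\varphi(X);\cdot)$.

Identify $(\mathbb Cv)^\perp$ with $(\mathbb Cx^*)^\perp$ by a unitary map, analytic in $\varepsilon$, which agrees with the orthogonal projection up to $O(\varepsilon^2)$. It moves a unit vector of $E$ by $O(\varepsilon)$. As $E\subset\ker d^2S_1$, the term $d^2S_1$ contributes only $O(\varepsilon^2)$ on the image of $E$. We obtain
$$\varepsilon Q|_E=-\varepsilon\Delta\,|\cdot|^2+\varepsilon F_2(0;\cdot)|_E+O(\varepsilon^2).$$

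On $E$, the flow of $Q_0$ is multiplication by $e^{i\Delta_0t}$. The first-order splitting of this semisimple eigenvalue (Kato, 1966, Chapter II) is given by the average of the perturbation over that circle action. The term $\operatorname{Re}R$ has zero average. What remains is the Hermitian form $(F_{\rm e}+F_{\rm i})|_E$, whose eigenvalues are $g,s_1,\dots,s_n$. The corresponding frequencies of $Q$ are therefore $\Delta-g+o(1)$ and $\Delta-s_k+o(1)$. ∎

### A.3. Theorem 4.3: Floquet frequencies

The existence argument is that of Poincaré (1892). Let $(I',\varphi',w')$ be the image of $(I,\varphi,w)$ under the time-$2\pi$ map of $K$. The functions
$$\varphi'-\varphi,\qquad(I'-I)/\mu,\qquad(w'-w)/\mu$$
are analytic up to $\mu=0$. At $\mu=0$, the first equals $2\pi\,\partial_IK_0(I)$. At $\mu=0$ and $I=0$, the other two are $2\pi$ times the $I$ and $w$ components of the Hamiltonian vector field of $F$.

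All three vanish at $(0,\varphi^*,w^*)$. Their Jacobian there is block triangular, and it is invertible by Theorem 4.2. The implicit function theorem gives an analytic fixed point, which is planar by uniqueness. All thresholds are locally uniform, so $\varepsilon_0$ and $\mu_0$ can be taken continuous.

At $\mu=0$ the monodromy is the unipotent matrix $\exp(2\pi\mathcal A_0)$, where
$$\mathcal A_0(\delta I,\delta\varphi,\delta w)=(0,-\mathcal G\,\delta I,0).$$
For small $\mu$, the principal logarithm of the monodromy is thus analytic and Hamiltonian. Write it as $2\pi(\mathcal A_0+\mu\mathcal A_1+O(\mu^2))$. The term of order $\mu$ in the monodromy is then
$$\int_0^{2\pi}e^{(2\pi-s)\mathcal A_0}\mathcal A_1e^{s\mathcal A_0}\,ds .$$

The matrix $e^{s\mathcal A_0}$ fixes the vectors with $\delta I=0$, and it never changes the $I$ and $w$ components of a vector. Comparing with the previous formulas for $I'-I$ and $w'-w$, we find that the $(\varphi,w)$ block of the Hamiltonian of $\mathcal A_1$ is $\frac12d^2F$. With $u=(\delta\varphi,\delta w)$, the Hamiltonian of $\mathcal A_\xi$ is therefore
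$$-\tfrac12\,\delta I\cdot\mathcal G\,\delta I+\tfrac\mu2\,d^2F(u,u)+O\big(\mu|\delta I|^2+\mu|\delta I||u|+\mu^2|u|^2\big).$$
The error is $O(\sqrt\mu)\,(|\delta I|^2+\mu|u|^2)$. The form is thus negative definite for small $\mu$.

Let $L=-(\partial_\varphi^2F)^{-1}\partial_w\partial_\varphi F$, and apply the time-one map of the quadratic Hamiltonian $\delta I\cdot L\,\delta w$. This map fixes $\delta I$. Up to terms linear in $\delta I$, it fixes $\delta w$ and adds $L\,\delta w$ to $\delta\varphi$. Our form becomes
$$-\tfrac12\,\delta I\cdot\mathcal G\,\delta I+\tfrac\mu2\,\delta\varphi\cdot\partial_\varphi^2F\,\delta\varphi+\mu Q(\delta w),$$
with an error of the same type as before. This model has the frequencies $\sqrt\mu\,\alpha_k$ and $\mu\nu_k$, and rule (R) concludes the proof. ∎

### A.4. Proposition 4.4: Limiting frequencies

Each of the three lists is homogeneous in $m$, so we may let $m$ range over $(0,\infty)^n$. Fix a list and a nonzero coefficient vector $c$. Multiply together the corresponding linear combinations, over all permutations of the $\bar\alpha_k$, of the $\beta_k$, or of $s_2,\dots,s_n$, respectively.

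The product is symmetric in these eigenvalues, so it is real-analytic on $(0,\infty)^n$. There are finitely many products to consider. It suffices to prove that none vanishes identically.

**The first two lists.** Take $m_j=\tau^{j^2}$ and let $\tau\to0$. The numbers $\bar\alpha_j^2$ are the eigenvalues of the Gram matrix of the vectors
$$\sqrt{3\kappa_j}\,\Big(\frac{k_{j,l}}{a_l\sqrt{m_l}}\Big)_{1\le l\le n}.$$
The numbers $1,t_2,\dots,t_{n-1}$ are the eigenvalues of the Gram matrix of the vectors $\ell_j/\sqrt{\ell_j\cdot v}$.

In both families, the direction of the $j$-th vector tends to $\mathbf e_{j+1}$. The vectors are thus asymptotically orthogonal. By the min-max principle, the eigenvalues are equivalent to their squared norms.

We have $v_1\asymp\sqrt{m_1}\,m_2$, and $v_j\asymp\sqrt{m_j}\,m_{j-1}$ for $j\ge2$. Consequently
$$|\ell_j|^2\asymp m_j^2m_{j+1},\qquad\ell_1\cdot v\asymp m_1^2m_2,\qquad\ell_j\cdot v\asymp m_{j-1}m_jm_{j+1}\quad(j\ge2).$$
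It follows that
$$|v|\,\bar\alpha_1^2\asymp m_1^2,\qquad|v|\,\bar\alpha_j^2\asymp m_{j-1}m_j,\qquad1-\beta_j\asymp t_j\asymp\tau^{2j-1}\quad(2\le j\le n-1).$$

The $\bar\alpha_j$ therefore have pairwise different orders of magnitude. So do $1,1-\beta_2,\dots,1-\beta_{n-1}$. In either list, a fixed nontrivial linear combination is nonzero for small $\tau$, whatever the permutation.

**The third list.** Use $\Lambda_j=m_j\sqrt{a_j}$ as variables. The $s_k$ are the eigenvalues of the matrix
$$(M\zeta)_i=\sum_{j\ne i}W_{ij}\Lambda_j(\zeta_i-\zeta_j),$$
which is defined for all $\Lambda\in\mathbb R^n$. The formula for $W_{ij}$ shows that

> **(M)** for $i<j$, the number $W_{ij}$ is strictly increasing in $i$ and strictly decreasing in $j$.

At $\Lambda=\mathbf e_1$ the eigenvalues are $0,W_{12},\dots,W_{1n}$, which are distinct. Thus $s_2,\dots,s_n$ and $g$ are analytic in a full neighbourhood of $\mathbf e_1$, with $s_k(\mathbf e_1)=W_{1k}$. We prove that these germs are linearly independent. Every factor of our product is then a nonzero germ, which completes the proof.

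If $\Lambda_k=0$, the $k$-th column of $M$ has only its diagonal entry. In that case $s_k=\sum_{j\neq k}W_{kj}\Lambda_j$, and the other eigenvalues are those of the system without planet $k$. In particular, on the coordinate plane $(\Lambda_1,\Lambda_i)$ all the eigenvalues are linear:
$$s_i=W_{1i}(\Lambda_1+\Lambda_i),\qquad s_k=W_{1k}\Lambda_1+W_{ik}\Lambda_i\quad(k\ne1,i).\tag{A.1}$$

Suppose that $c_gg+\sum_{k\ge2}c_ks_k=0$. On the plane $(\Lambda_1,\Lambda_2)$, Lemma 4.1 and the inequality $b_{3/2}^{(1)}>b_{3/2}^{(2)}$ give
$$g=-\frac{c'\,m_1m_2}{u_1^2m_1+u_2^2m_2},\qquad c'>0.$$
This function is not linear, so $c_g=0$. Comparing coefficients in (A.1), we then get
$$\sum_{k\ge2}c_kW_{1k}=0,\qquad\sum_{k\ne1,i}c_k(W_{ik}-W_{1k})=0\quad(i\ge2).\tag{A.2}$$

Next, let $1<i<j$ and restrict to the coordinate space $(\Lambda_1,\Lambda_i,\Lambda_j)$. There $s_i+s_j$ and all the other $s_k$ are linear. A computation with the $3\times3$ matrix gives
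$$s_is_j=(\Lambda_1+\Lambda_i+\Lambda_j)\,(W_{1i}W_{1j}\Lambda_1+W_{1i}W_{ij}\Lambda_i+W_{1j}W_{ij}\Lambda_j).$$
If $c_i\ne c_j$, the relation forces both $s_i$ and $s_j$ to be linear on this space. By (A.1), they are
$$s_i=W_{1i}(\Lambda_1+\Lambda_i)+W_{ij}\Lambda_j,\qquad s_j=W_{1j}(\Lambda_1+\Lambda_j)+W_{ij}\Lambda_i .$$
By unique factorization, one of them is proportional to $\Lambda_1+\Lambda_i+\Lambda_j$. Since $W_{ij}>W_{1j}$ by (M), it is $s_i$. We have proved that
$$1<i<j\ \text{ and }\ c_i\ne c_j\quad\Longrightarrow\quad W_{ij}=W_{1i}.\tag{A.3}$$

If all the $c_k$ are equal, they vanish by the first equation of (A.2). Suppose instead that $c_j\ne c_2$ for some $j$. Then $W_{2j}=W_{12}$ by (A.3), and (M) shows that $j$ is unique. Hence $c_k=c_2$ for all $k\ne j$. Also $c_2\ne0$, since otherwise the first equation of (A.2) would give $c_j=0$.

Consider the second equation of (A.2) with $i=j$. Its terms with $k<j$ vanish by (A.3). Its terms with $k>j$ are nonzero and have the sign of $c_2$, by (M). Therefore $j=n$.

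Now (A.3) gives $W_{in}=W_{1i}$ for all $1<i<n$. The left side increases with $i$ and the right side decreases, so $n=3$. The second equation of (A.2) with $i=2$ then reads $c_3(W_{23}-W_{13})=0$. Thus $c_3=0$, and the first equation gives $c_2=0$. This is a contradiction. ∎

### A.5. Theorem 4.5: Non-degeneracy

The numbers $i\omega_k$ are the eigenvalues of $\mathcal A_\xi$ in the open upper half-plane, and $\mathcal A_\xi$ has no real eigenvalue. Their power sums are contour integrals of the resolvent, so they are analytic in $\xi$. Hence
$$\Pi(\xi)=\prod_{\pi\in\mathfrak S_d}\Big(c_0+\sum_kc_{\pi(k)}\omega_k(\xi)\Big)$$
is analytic on the connected set $\mathcal P$. It suffices to find one point where $\Pi\ne0$.

If $c_0\ne0$, take $\mu$ small. Otherwise, let $\mathcal C$ be the set of sums of subfamilies of $c_1,\dots,c_d$, and fix $m$ as in Proposition 4.4.

By statement 1 of Theorem 4.2, the list $(\alpha_k)$ is $\mathcal C$-free for small $\varepsilon$. Consider next a combination $\sum_k c'_k\nu_k$ whose coefficients are $2n-1$ entries of $(c_1,\dots,c_d)$, taken at distinct positions and not all zero. Let $\bar c\in\mathcal C$ be the sum of the $n+1$ coefficients attached to the frequencies in statement 3 of Theorem 4.2. There are two cases.

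- Suppose that $\bar c$, or one of the other $n-2$ coefficients, is nonzero. After division by $\Delta$, the combination tends to a nontrivial combination of $1,\beta_2,\dots,\beta_{n-1}$ with coefficients in $\mathcal C$. This limit is nonzero.
- Suppose that they all vanish. Then $\Delta$ cancels, and the combination tends to minus a combination of $g,s_2,\dots,s_n$. Its coefficients are not all zero, since otherwise $\bar c=0$ would force the coefficient of $s_1$ to vanish too. This limit is again nonzero.

Fix $\varepsilon$ so small that all these finitely many combinations are nonzero, and let $\mu\to0$. Take any factor of $\Pi$. If it has a nonzero coefficient on a semi-fast frequency, then Theorem 4.3 shows that it is equivalent to a nonzero multiple of $\sqrt\mu$. If not, it is equivalent to a nonzero multiple of $\mu$. Thus $\Pi\ne0$ for small $\mu$. ∎
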